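\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Any elliptic hexagon can be affinely inscribed in any oval]{Any hexagon inscribed in an ellipse \\ can be affinely inscribed in any oval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that six arbitrary points of an ellipse can be placed, by an invertible affine map, on any closed convex $C^2$-curve of positive curvature. Convexity of the curve alone is enough if the hexagon is centrally symmetric or, more generally, if every two of its adjacent angles add up to more than $\pi$.
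\end{abstract}

\maketitle

\section{Introduction}

A polygon can be \emph{affinely inscribed} in a curve if some invertible affine map of the plane takes each of its vertices to a point of the curve. By an \emph{oval} we mean a closed convex $C^2$-curve whose curvature is everywhere positive.

What polygons can be affinely inscribed in every oval? A circle is an oval, so the vertices have to lie on an ellipse. We call a convex polygon with this property \emph{elliptic}. An affine map depends on six parameters, so six is the largest number of vertices for which one can expect a positive answer. We show that there are no other restrictions.

\begin{theorem}
\label{thm:main}
Any elliptic hexagon can be affinely inscribed in any oval.
\end{theorem}

Call a convex hexagon \emph{wide} if the sum of any two of its adjacent angles is greater than $\pi$. This property is affinely invariant: it says that the extensions of the two neighbors of each side meet beyond that side. For wide hexagons no regularity of the curve is needed.

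\begin{theorem}
\label{thm:wide}
Any wide elliptic hexagon can be affinely inscribed in any closed convex curve.
\end{theorem}

\begin{corollary}
\label{cor:symmetric}
Any centrally symmetric convex hexagon can be affinely inscribed in any closed convex curve.
\end{corollary}

For the regular hexagon this is a classical theorem of A.~Besicovitch \cite{besicovitch}. B.~Gr\"unbaum \cite{grunbaum} obtained similar results for the regular pentagon and, in centrally symmetric curves, for the regular octagon; see V.~Makeev \cite{makeev98} for further theorems of this kind. Besicovitch's proof is a continuity argument which relies on the symmetries of the regular hexagon. Up to affine maps, elliptic hexagons form a three-parameter family, and its generic member has no symmetries. To our knowledge, neither theorem was known for such a hexagon.

The same question for similarities instead of affine maps has a long history. In that case four is the critical number of vertices and circles play the role of ellipses. V.~Makeev \cite{makeev95} asked whether every cyclic quadrilateral can be inscribed in every Jordan curve. For smooth convex curves this was proved by A.~Akopyan and S.~Avvakumov \cite{aa} and by B.~Matschke \cite{matschke21}, and for all smooth curves by J.~Greene and A.~Lobb \cite{gl21, gl23}. Theorem~\ref{thm:main} and Corollary~\ref{cor:symmetric} are the affine counterparts of the two theorems of \cite{aa}. They concern convex curves only, and they say nothing new about the Square Peg problem for arbitrary Jordan curves, which remains open. For that problem see the survey \cite{matschke14} and the recent papers \cite{ai, gl26}.

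The proof in \cite{aa} is built on a linear relation between the areas swept by the four vertices of a moving quadrilateral, found by R.~Karasev \cite{karasev}; see also T.~Tao \cite{tao}. Six points of a conic moving by affine maps satisfy a relation of the same kind. We use it in the way introduced by Greene and Lobb. The solutions become the common points of two Lagrangian tori. If there are only trivial solutions, then a surgery on the tori produces a Lagrangian submanifold which cannot exist. The closest earlier work is \cite{glpoly}, where six concyclic points are sent to a smooth curve by a complex quadratic polynomial. From there we take the idea of applying a theorem of K.~Fukaya and K.~Irie in~$\C^3$.

The new difficulty is that for affine maps the two tori are tangent along the circle of trivial solutions, so the surgery for clean intersections is not available. We show that for an oval and an elliptic hexagon the tangency is modeled on the complex curve $w(w-\zeta^2)=0$, and we smooth it as a complex curve. This step uses both the positivity of the curvature and the type of the conic.

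\section{The case of $C^\infty$-ovals.}

The goal of this section is the following special case of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:smooth}
Any elliptic hexagon can be affinely inscribed in any $C^\infty$-oval.
\end{theorem}

In the next section we deduce Theorems~\ref{thm:main} and \ref{thm:wide} from it by approximation.

Identify the plane with $\C$. After an affine map we may assume that the vertices $x_1,\dots,x_6$ of the hexagon lie on the unit circle. They need not be numbered in the cyclic order. By a \emph{polynomial} we mean a real polynomial in $\Re z$ and $\Im z$, and $\det(z,z')=\Im(\bar z z')$ is the area form.

\begin{lemma}
\label{lem:weights}
After renumbering the vertices, there are real numbers $c_1,c_2,c_3>0$ and $c_4,c_5,c_6<0$ such that
\begin{equation}
\label{eq:relation}
\sum_{j=1}^6 c_j f(x_j)=0
\end{equation}
for every polynomial $f$ of degree at most $2$. Moreover, the complex number $\kappa=\sum_{j=1}^6 c_jx_j^3$ is not zero.
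\end{lemma}

\begin{proof}
The restrictions to the circle of the polynomials of degree at most $2$ form a $5$-dimensional space. So there is a non-trivial relation \eqref{eq:relation}. For any $j\neq k$ a product of two affine functions vanishes at the four vertices other than $x_j$, $x_k$ and does not vanish at these two. Hence $c_j=0$ would imply $c_k=0$ for all $k$, and so all the coefficients are non-zero.

Suppose that at most two of them are positive. Take a non-constant affine function $l$ vanishing at the corresponding vertices. Then $\sum c_j l(x_j)^2<0$, which is impossible. In the same way at least three coefficients are negative.

On the circle every polynomial of degree $3$ is a combination of $\Re z^3$, $\Im z^3$, and a polynomial of degree at most $2$. So if $\kappa=0$, then \eqref{eq:relation} holds in degree $3$ as well. This fails for the product of the equations of the lines $x_1x_2$, $x_3x_4$ and of the tangent at $x_5$, which vanishes at all the vertices except $x_6$.
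\end{proof}

Let $E$ be the $6$-dimensional real vector space of all affine maps $A$ of the plane to itself, including the degenerate ones. No three vertices are collinear, so each of the maps
\[
A\mapsto (Ax_1,Ax_2,Ax_3), \qquad A\mapsto (Ax_4,Ax_5,Ax_6)
\]
is a linear isomorphism $E\to\C^3$. For $A,B\in E$ the function $x\mapsto\det(Ax,Bx)$ is a polynomial of degree at most $2$. By Lemma~\ref{lem:weights} we can define
\begin{equation}
\label{eq:omega}
\omega(A,B)=\sum_{j=1}^3 |c_j|\det(Ax_j,Bx_j)=\sum_{j=4}^6 |c_j|\det(Ax_j,Bx_j).
\end{equation}
This is a linear symplectic form, so $(E,\omega)$ is isomorphic to the standard $\C^3$.

Fix a $C^\infty$-oval $\gamma$ and put
\[
T_+=\{A\in E: Ax_1,Ax_2,Ax_3\in\gamma\},\qquad T_-=\{A\in E: Ax_4,Ax_5,Ax_6\in\gamma\}.
\]
The two expressions in \eqref{eq:omega} show that $T_+$ and $T_-$ are Lagrangian tori. Their common points are the affine maps sending all six vertices to $\gamma$. Among them is the circle $\Delta$ of the constant maps with values on $\gamma$. The next lemma says that any other common point solves the problem.

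\begin{lemma}
\label{lem:invertible}
A non-constant affine map which sends $x_1,\dots,x_6$ to an oval is invertible.
\end{lemma}

\begin{proof}
Otherwise its image is a line and its non-empty fibers are lines. Each fiber contains at most two vertices, so the image meets the oval in at least three points. This contradicts the strict convexity of the oval.
\end{proof}

Let us describe the two tori near $\Delta$. The curvature of $\gamma$ is positive, so it has a smooth parametrization $\gamma\colon S^1=\R/\ell\Z\to\C$ by affine arc length, that is, with
\[
\det(\gamma',\gamma'')=1 .
\]
For $\sigma\in S^1$ and $\zeta\in\C$ let $\iota_+(\sigma,\zeta)\in T_+$ be the affine map $A$ such that
\begin{equation}
\label{eq:iota}
Ax_j=\gamma\bigl(\sigma+\Re(\zeta x_j)\bigr)
\end{equation}
for $j=1,2,3$. Let $\iota_-(\sigma,\zeta)\in T_-$ be the affine map satisfying \eqref{eq:iota} for $j=4,5,6$. For small $|\zeta|$ these maps parametrize neighborhoods of $\Delta$ in $T_+$ and $T_-$.

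At a point $(\sigma,0)$ the maps $\iota_+$ and $\iota_-$ have the same value. They also have the same differential: both differentials send the vector $(s,\zeta)$ to the affine map $x\mapsto (s+\Re(\zeta x))\gamma'(\sigma)$. In particular, $T_+$ and $T_-$ are tangent along $\Delta$.

By Weinstein's Lagrangian neighborhood theorem \cite{ms}, a neighborhood of $\Delta$ in $E$ is symplectomorphic to an open subset of the cotangent bundle $T^*(S^1\times\C)$, in such a way that $\iota_+(\sigma,\zeta)$ becomes the point $(\sigma,\zeta)$ of the zero section. We fix such a chart.

\begin{lemma}
\label{lem:cubic}
In this chart, near $\Delta$, the torus $T_-$ is the graph of the differential of a smooth function
\[
S(\sigma,\zeta)=\Re(a\zeta^3)+O(|\zeta|^4),
\]
where $a$ is a non-zero complex number independent of $\sigma$.
\end{lemma}

\begin{proof}
The torus $T_-$ is Lagrangian and tangent to the zero section along $\Delta$. So near $\Delta$ it is the graph of a closed $1$-form which vanishes on $\Delta$ together with its first derivatives. This form is exact, since the neighborhood retracts to $\Delta$. Its primitive can be written as $S=S_3(\sigma,\zeta)+O(|\zeta|^4)$, where $S_3$ is a real cubic form in $\zeta$.

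Fix $\sigma$ and $\zeta$ and consider the curves $\alpha_\pm(t)=\iota_\pm(\sigma,t\zeta)$. At $t=0$ they have the same position and the same velocity $v$. Therefore $\alpha_+''(0)-\alpha_-''(0)$ is a tangent vector which does not depend on the coordinates. We compute the number
\[
I=\omega\bigl(v,\ \alpha_+''(0)-\alpha_-''(0)\bigr)
\]
in two ways.

In the cotangent chart $v$ is the vector $(0,\zeta)$ tangent to the zero section, and $\alpha_+$ lies in the zero section. The curve $\alpha_-$ projects to $(\sigma,t\zeta)+O(t^2)$, so its covector component is $dS(\sigma,t\zeta)+O(t^3)$. The value of this covector on $(0,\zeta)$ is $3t^2S_3(\sigma,\zeta)+O(t^3)$. Thus $I=\pm 6S_3(\sigma,\zeta)$, where the sign depends only on the convention for the canonical form.

In the linear space $E$ we use the first expression in \eqref{eq:omega} for $\omega(v,\alpha_+''(0))$ and the second one for $\omega(v,\alpha_-''(0))$. Since $\det(\gamma',\gamma'')=1$, we get
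\[
I=\sum_{j=1}^3|c_j|\bigl(\Re(\zeta x_j)\bigr)^3-\sum_{j=4}^6|c_j|\bigl(\Re(\zeta x_j)\bigr)^3=\sum_{j=1}^6 c_j\bigl(\Re(\zeta x_j)\bigr)^3 .
\]
For $|x|=1$ we have $4(\Re(\zeta x))^3=\Re(\zeta^3x^3)+3|\zeta|^2\Re(\zeta x)$. The last term is linear in $x$, so it contributes nothing by \eqref{eq:relation}. Hence $I=\frac14\Re(\kappa\zeta^3)$ and $a=\pm\kappa/24$, which is not zero by Lemma~\ref{lem:weights}.
\end{proof}

This local form lets us glue the two tori together. The proof of the following lemma is given in Section~\ref{sec:surgery}.

\begin{lemma}
\label{lem:surgery}
Suppose that $T_+\cap T_-=\Delta$. Then there is a closed connected embedded Lagrangian submanifold $L\subset E$ with a free action of $S^1$ such that $L/S^1$ is the orientable surface of genus $3$ and an orbit has Maslov index $\pm 6$.
\end{lemma}

The last ingredient is a theorem of Fukaya \cite[Section~12]{fukaya}, whose proof was completed by Irie \cite{irie}; see also the exposition \cite{latschev}.

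\begin{theorem}[Fukaya, Irie]
\label{thm:fi}
Let $L\subset\C^n$ be a closed connected embedded Lagrangian submanifold which is orientable, spin, and aspherical. Then $\pi_1(L)$ contains an element of Maslov index $2$ whose centralizer has finite index.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:invertible} it is enough to show that $T_+\cap T_-\neq\Delta$. Assume the opposite and take $L$ from Lemma~\ref{lem:surgery}. It is a principal circle bundle over the orientable surface $\Sigma$ of genus $3$. So $L$ is orientable and aspherical, and it is spin, as is every orientable $3$-manifold.

Let $g\in\pi_1(L)$ be the element given by Theorem~\ref{thm:fi}. The projection $\pi_1(L)\to\pi_1(\Sigma)$ is surjective, so the centralizer of the image of $g$ has finite index in $\pi_1(\Sigma)$. But in $\pi_1(\Sigma)$ the centralizer of any non-trivial element is cyclic and has infinite index. Hence the image of $g$ is trivial, that is, $g$ is a power of the class of an orbit. Then the Maslov index of $g$ is divisible by $6$ and cannot be equal to $2$.
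\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:wide}.}

We keep the vertices $x_1,\dots,x_6$ on the unit circle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Approximate the oval $\gamma$ in the $C^2$-topology by $C^\infty$-ovals $\gamma_n$. Theorem~\ref{thm:smooth} gives invertible affine maps $A_n$ sending the vertices to $\gamma_n$. They form a bounded sequence, so we may assume that they converge to an affine map $A$, which sends the vertices to $\gamma$. By Lemma~\ref{lem:invertible} we only have to rule out that $A$ is constant.

Suppose that $A$ is constant. Choose Cartesian coordinates with the origin at its value, in which $\gamma$ and $\gamma_n$ are locally the graphs of functions $f$ and $f_n$. Then $f_n\to f$ in $C^2$ and $f''(0)\neq 0$. Write $A_n=(u_n,v_n)$, where $u_n$ and $v_n$ are affine functions. For large $n$ we have $v_n(x_j)=f_n(u_n(x_j))$ for all $j$. Put
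\[
b_n=u_n(x_1),\qquad h_n=\max_j|u_n(x_j)-b_n| .
\]
Both numbers tend to zero, and $h_n>0$ because $A_n$ is invertible. Consider the affine functions
\[
U_n=\frac{u_n-b_n}{h_n},\qquad V_n=\frac{v_n-f_n(b_n)-f_n'(b_n)(u_n-b_n)}{h_n^2}.
\]
By Taylor's formula, $V_n(x_j)=\frac12f''(0)\,U_n(x_j)^2+o(1)$. So both sequences are bounded, and along a subsequence they converge to affine functions $U$ and $V$. The function $U$ is not constant, since $U(x_1)=0$ and $\max_j|U(x_j)|=1$.

On the unit circle $V-\frac12f''(0)\,U^2$ is a trigonometric polynomial of degree exactly $2$, so it has at most four zeros. But it vanishes at all six vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $H$ be a wide elliptic hexagon. Attach to each side of $H$ the triangle bounded by this side and the extensions of its two neighbors, and denote the resulting bounded star by $H^*$.

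We claim that a convex figure $K$ with all the vertices of $H$ on its boundary is contained in $H^*$. Indeed, let $y_1,\dots,y_6$ be the vertices in the cyclic order. A point $z\in K\setminus H$ lies strictly beyond one of the side lines, say $y_2y_3$. If $z$ were also strictly beyond the line $y_1y_2$, then $y_2$ would be an interior point of the triangle $zy_1y_3$, and hence of $K$. For the same reason $z$ is not strictly beyond $y_3y_4$. So $z$ belongs to the triangle attached to $y_2y_3$.

Now let $\gamma$ be the boundary of a convex figure $K$ of positive area. Approximate $K$ in the Hausdorff metric by figures $K_n$ bounded by $C^\infty$-ovals. Theorem~\ref{thm:smooth} gives invertible affine maps $A_n$ sending the vertices of $H$ to $\partial K_n$. Applying the claim to $A_n^{-1}K_n$, we get
\[
|\det A_n|\geq \frac{\operatorname{area}K_n}{\operatorname{area}H^*}.
\]
The right-hand side has a positive limit. Thus any limit point of the bounded sequence $A_n$ is an invertible affine map which sends the vertices of $H$ to $\gamma$.
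\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
Three consecutive angles of a centrally symmetric convex hexagon add up to $2\pi$, and each of them is less than $\pi$. So the hexagon is wide. In suitable affine coordinates its center is the origin and three consecutive vertices are $(1,0)$, $(p,q)$, $(0,1)$ with $p,q>0$. Convexity means that $|p-q|<1<p+q$. All six vertices lie on the conic $X^2+2kXY+Y^2=1$ with $k=(1-p^2-q^2)/(2pq)$. The two inequalities say that $|k|<1$, so this conic is an ellipse, and Theorem~\ref{thm:wide} applies.
\end{proof}

\section{Proof of Lemma~\ref{lem:surgery}}
\label{sec:surgery}

Multiplying the coordinate $\zeta$ by a complex number, we may assume that in Lemma~\ref{lem:cubic}
\[
S=\tfrac13\Re\zeta^3+O(|\zeta|^4).
\]
We write a covector on $S^1\times\C$ as $\tau\,d\sigma+\Re(w\,d\zeta)$ with $\tau\in\R$ and $w\in\C$. Up to sign, the symplectic form is $d\tau\wedge d\sigma+\Re(dw\wedge d\zeta)$. Therefore the product of the circle $\{\tau=0\}$ with any smooth complex curve in the $(\zeta,w)$-plane is Lagrangian. For a holomorphic function $F(\zeta)$, the graph of $d\Re F$ is given by $\tau=0$, $w=F'(\zeta)$.

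Choose $\rho>0$ so small that the set $W=\{|\zeta|<\rho,\ |\tau|<\rho,\ |w|<\rho\}$ lies in the chart and meets $T_+$ and $T_-$ exactly in the zero section and in the graph of $dS$ over $\{|\zeta|<\rho\}$. All the changes will take place inside $W$.

Let us first fix circle actions on the two tori. Adding the same number to the parameters of the three points of $\gamma$ defines a free action of $S^1$ on each of them, with a $2$-torus as the quotient. In the parametrizations $\iota_+$ and $\iota_-$ this action is the translation of $\sigma$.

Near $\Delta$ the torus $T_-$ has a second parametrization, as the graph of $dS$. Along $\Delta$ it agrees to the first order with $\iota_+$, and hence with $\iota_-$. By the uniqueness of tubular neighborhoods \cite[Chapter~4]{hirsch}, the two parametrizations differ near $\Delta$ by a diffeomorphism of $T_-$. We conjugate the action on $T_-$ by this diffeomorphism and decrease $\rho$. Now on both tori the action is the translation of the base coordinate $\sigma$ inside $W$.

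Take a small $r>0$ and then a much smaller $\varepsilon>0$, and consider the piece of a complex curve
\[
P=\{(\zeta,w):\ w(w-\zeta^2)=\varepsilon,\ |\zeta|\leq r\}.
\]
It is smooth, because the only critical point of $w(w-\zeta^2)$ is the origin. It is a double cover of the disk $|\zeta|\leq r$ branched at the four roots of $\zeta^4=-4\varepsilon$. So $P$ is a connected orientable surface with Euler characteristic $-2$ and two boundary circles, that is, a torus with two holes. Also $|w|\leq 2r^2$ on $P$, so the Lagrangian submanifold $S^1\times P\subset\{\tau=0\}$ lies in $W$.

For $|\zeta|\geq r/2$ the two solutions of the equation $w(w-\zeta^2)=\varepsilon$ are
\[
w=-h(\zeta)\quad\text{and}\quad w=\zeta^2+h(\zeta),\qquad\text{where}\quad h(\zeta)=\frac{\zeta^2}{2}\left(\sqrt{1+\frac{4\varepsilon}{\zeta^4}}-1\right)=\frac{\varepsilon}{\zeta^2}+\cdots .
\]
The Laurent series of $h$ contains only negative even powers of $\zeta$. Hence $h$ has a single-valued holomorphic primitive $G$ vanishing at infinity. For a fixed $r$, both $h$ and $G$ tend to zero uniformly on $\{|\zeta|\geq r/2\}$ as $\varepsilon\to0$.

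Let $\chi(\zeta)$ be a smooth function with values in $[0,1]$, equal to $0$ for $|\zeta|\leq r$ and to $1$ for $|\zeta|\geq 2r$, and such that $|d\chi|\leq 2/r$. On $\{r/2<|\zeta|<\rho\}$ define
\[
S_+=-(1-\chi)\Re G,\qquad S_-=(1-\chi)\Re\bigl(\tfrac13\zeta^3+G\bigr)+\chi S .
\]
For $|\zeta|\leq r$ the graphs of $dS_+$ and $dS_-$ are the two sheets of $S^1\times P$. For $|\zeta|\geq 2r$ they coincide with $T_+$ and $T_-$.

Over the annulus $r\leq|\zeta|\leq 2r$ both differentials are $O(r^2)$, so the graphs lie in $W$. They are also disjoint there. Indeed,
\[
S_--S_+=\tfrac13\Re\zeta^3+\chi\cdot\bigl(S-\tfrac13\Re\zeta^3\bigr)+2(1-\chi)\Re G .
\]
On the annulus, the gradient in $\zeta$ of the first term has length $|\zeta|^2\geq r^2$. The gradient of the second term is $O(r^3)$, and that of the third one tends to zero with $\varepsilon$. So $dS_-\neq dS_+$ for our choice of $r$ and $\varepsilon$.

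Remove from $T_+\cup T_-$ its part in $W\cap\{|\zeta|<2r\}$. Put in its place $S^1\times P$ together with the graphs of $dS_+$ and $dS_-$ over $\{r\leq|\zeta|\leq2r\}$. Since $T_+\cap T_-=\Delta$, the result is a closed embedded Lagrangian submanifold $L$.

The translation of $\sigma$ on the new pieces matches the circle actions on what remains of the two tori. This gives a free action of $S^1$ on $L$. The quotient is obtained from $P$ by gluing a torus with one hole to each of its two boundary circles. So it is a connected orientable surface of genus $3$.

Finally, take an orbit in the unchanged part of $T_+$. In the coordinates $(Ax_1,Ax_2,Ax_3)$ it is a loop
\[
s\mapsto\bigl(\gamma(s+s_1),\gamma(s+s_2),\gamma(s+s_3)\bigr),
\]
and the tangent space to $L$ is the direct sum of the three tangent lines to $\gamma$. Each of these lines makes one full turn, which contributes $2$ to the Maslov index. So the index of the orbit is $\pm6$, with the sign depending on conventions. \qed

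\begin{remark}
The relation \eqref{eq:relation} exists for six points of any conic, and the type of the conic enters the construction of $L$ only through the cubic form in Lemma~\ref{lem:cubic}. For points of the hyperbola $XY=1$ this form is a combination of two real cubes, and the tangency is not modeled on a complex curve. This agrees with the fact that such a hexagon cannot be affinely inscribed in a circle. The cubic form also vanishes at the points where the curvature of $\gamma$ is zero. We do not know whether Theorem~\ref{thm:main} holds for smooth non-convex curves, or whether Theorem~\ref{thm:wide} holds for elliptic hexagons which are not wide.
\end{remark}

\end{document}
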